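\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\bkk}{{\bar{\mathsf{k}}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AJ}{AJ}
\renewcommand\labelenumi{\rm (\roman{enumi})}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
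\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Rationality criteria for Fano threefolds]{A short proof of the rationality criteria\\ for Fano threefolds over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov and Prokhorov determined which geometrically rational Fano threefolds of geometric Picard rank~1 are rational, and which are unirational, over a field of characteristic zero. We reprove their theorem in full, using linear algebra on Mukai models for the constructions and the classical projection from a line for the obstructions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}

This paper gives a short proof of the main theorem of~\cite{KP}. Let $\kk$ be a field of characteristic zero. The theorem concerns the $\kk$-forms of the following smooth Fano threefolds of Picard rank~1, all rational over~$\bkk$:
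\begin{itemize}
\item the space $\PP^3$ and the quadric $Q^3$;
\item the del Pezzo threefolds $V_4\subset\PP^5$ and $V_5\subset\PP^6$;
\item the prime Fano threefolds $X_{2g-2}\subset\PP^{g+1}$ of genus $g\in\{7,9,10,12\}$.
\end{itemize}
We write $H$ for the ample generator of $\Pic(X_\bkk)$ and $\rF_d(X)$ for the Hilbert scheme of subschemes of $X$ with Hilbert polynomial $dt+1$ with respect to~$H$.

\begin{theorem}[Kuznetsov--Prokhorov]\label{thm:main}
Let $X$ be a $\kk$-form of one of these threefolds.
\begin{enumerate}
\item In the case $V_5$, the threefold $X$ is always $\kk$-rational.
\item In the cases $\PP^3$, $Q^3$, $X_{12}$, $X_{22}$, it is $\kk$-rational exactly when $X(\kk)\ne\varnothing$.
\item In the cases $V_4$, $X_{16}$, $X_{18}$, it is $\kk$-unirational exactly when $X(\kk)\ne\varnothing$, and its $\kk$-rationality is equivalent to the following condition:
\begin{enumerate}
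\item for $V_4$: $X(\kk)\neq\varnothing$ and $\rF_1(X)(\kk)\ne\varnothing$;
\item for $X_{16}$: $\rF_3(X)(\kk)\ne\varnothing$;
\item for $X_{18}$: $X(\kk)\neq\varnothing$ and $\rF_2(X)(\kk)\ne\varnothing$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The rationality criterion for $V_4$ is due to Benoist and Wittenberg~\cite{BW2}, see also~\cite{HT1}. The one for $X_{18}$ was found independently by Hassett and Tschinkel~\cite{HT2}.

We use no result of~\cite{KP}. The substantial theorems we quote are Mukai's classification, Iskovskikh's double projection from a line, the torsor obstruction of~\cite{BW2}, and three facts on del Pezzo surfaces and cubics. All of them are quoted in~\cite{KP} as well, except that we also use the uniqueness part of Mukai's theorem. What we dispense with is the minimal model program for pairs, the Sarkisov links centered at points, conics and cubics, the bound on the number of lines through a point, the global structure of the schemes~$\rF_d(X)$, and derived categories. Specialization of rationality, on which~\cite{HT2} relies, is not needed either.

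\subsection{Rationality constructions}

The main difficulty in~\cite{KP} is that the given $\kk$-point may be in special position. This matters most for unirationality, where no specialization theorem is available, cf.~\cite[\S3]{HT2}. In Section~\ref{sec:constructions} we place $X$ in a split homogeneous variety, on which all points look alike, and write down the maps in a big cell. The position of the point then plays almost no role. If one of the maps for $g\in\{7,9,12\}$ failed to be birational, a general point of $X$ would lie on a rational curve forbidden by Lemma~\ref{lem:free}. For $g=10$ the key is the identity $[u,[u,\fg]]\subset\kk u$ for long root elements~$u$, which produces a pencil of surfaces given by equations of degree one in each variable.

Several of these maps are known, and we claim no novelty for them. In~\cite{KP2} Kuznetsov and Prokhorov already used Mukai models to get more direct proofs for $g=7$ (through a quartic and a quintic del Pezzo threefold) and for $g=12$ (by a map to~$\PP^3$). For $g=9$ they obtained there an intersection of quadrics containing a Veronese surface, and for $g=10$ the sextic del Pezzo fibration that goes back to~\cite{Tak}. From~\cite{KP} we take the proof for~$V_5$, the passage to a generic point in Proposition~\ref{prop:9-uni}, the division into cases in Proposition~\ref{prop:9-rat}, and the use of a bisection and a trisection in Proposition~\ref{prop:10-rat} (also found in~\cite{HT2}). Our contribution to this part is the direct treatment of genus~9 and~10 with an arbitrary point and an arbitrary curve.

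\subsection{Obstructions to rationality}

To apply~\cite{BW2} one has to understand some Abel--Jacobi maps. In~\cite{KP} this is done through semiorthogonal decompositions; for earlier results on conics and cubics on a general $X_{16}$ see~\cite{Il,IR}. We observe in Section~\ref{sec:obstructions} that birational information about free curves suffices. Projection from a line turns these curves into lines, conics and twisted cubics multisecant to a curve $\Gamma$ of genus 2 or~3. Their equations can be recovered from the divisor class that they cut on~$\Gamma$. The concluding computation with torsors is that of~\cite{BW2,KP,HT2}.

\section{Preliminaries}

A \emph{general} point is a geometric point of a suitable dense open subset. Since the characteristic is zero, a rational map that is injective on general points is birational onto its image. We denote linear spans by $\langle-\rangle$.

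\subsection{Standard results}

The Lang--Nishimura lemma~\cite{Ni} says that if a variety with a smooth $\kk$-point maps rationally to a proper $\kk$-scheme, then the latter has a $\kk$-point. On a $\kk$-unirational variety the $\kk$-points are dense. On a smooth projective variety with a $\kk$-point every Galois-invariant divisor class is defined over~$\kk$.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item \textup{\cite{SB}} Every smooth del Pezzo surface of degree $5$ is $\kk$-rational.
\item \textup{\cite[Proposition~8]{AHTV}} A smooth del Pezzo surface of degree $6$ with a zero-cycle of degree $1$ is $\kk$-rational.
\item \textup{\cite[Theorem~1.2]{Ko2}} A geometrically integral cubic hypersurface of dimension at least~$2$ that has a $\kk$-point and is not a cone is $\kk$-unirational.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:cubic}
Let $X$ be smooth, projective and geometrically rational, with $X(\kk)\ne\varnothing$. If $X$ is birational to a hypersurface of degree at most $3$, then $X$ is $\kk$-unirational.
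\end{lemma}

\begin{proof}
We may assume that the degree is 2 or 3. Projecting from the vertex, if there is one, we see that $X$ is birational to $B\times\PP^r$, where $B$ is a quadric or cubic that is not a cone. By Lang--Nishimura $B(\kk)\neq\varnothing$. If $B$ is a quadric, it is smooth, hence $\kk$-rational. If $B$ is a plane cubic, it has geometric genus~0, hence a double point, and is $\kk$-rational. Otherwise Theorem~\ref{thm:classical}(iii) applies.
\end{proof}

\begin{lemma}\label{lem:trilinear}
Let $\kk'$ be an \'etale cubic $\kk$-algebra and $S\subset\Res_{\kk'/\kk}\PP^1$ a geometrically integral divisor of type $(1,1,1)$. If $S$ has a point of degree at most $2$, then $S$ is $\kk$-rational.
\end{lemma}

\begin{proof}
The three coordinate lines through a $\kk$-point of the ambient threefold cut a zero-cycle of degree~3 on~$S$. So if $S$ is smooth, Theorem~\ref{thm:classical}(ii) applies. Otherwise move a singular point to $(\infty,\infty,\infty)$ over~$\bkk$. The affine equation of $S$ becomes $\alpha_1u_1+\alpha_2u_2+\alpha_3u_3=\alpha_0$, with $\alpha_1\alpha_2\alpha_3\ne0$ by irreducibility. Such a divisor has only one singular point. This point is therefore defined over~$\kk$ and can be moved to infinity by $\PGL_2(\kk')$, so $S$ is birational to a plane over~$\kk$.
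\end{proof}

\begin{lemma}\label{lem:lines}
If the general fiber of a dominant $\kk$-map $\PP^n\dashrightarrow B$ is an open subset of a line, then $B$ is $\kk$-rational.
\end{lemma}

\begin{proof}
A general $\kk$-hyperplane meets a general fiber in exactly one point.
\end{proof}

\subsection{Fano threefolds and rational curves}\label{ss:fano}

Here we work over $\bkk$. Let $X=X_{2g-2}$ with $g\ge7$. Since $\Pic(X)=\ZZ H$, all hyperplane sections of $X$ are integral, and all surfaces in $X$ have degree at least $2g-2$. Moreover, $X$ is an intersection of quadrics~\cite{IP}. It follows that $X$ contains no plane cubic curve. It also follows that only finitely many lines pass through any point~$x$: they are cut out in $\PP(T_xX)=\PP^2$ by conics, and $X$ contains no plane or quadric cone.

A rational curve $R$ on a smooth projective variety is \emph{free} if the pullback of the tangent bundle to its normalization is globally generated; then $-K\cdot R\ge2$. We use the following facts from~\cite[\S II.3]{Ko1}. Rational curves of bounded degree through a general point are free. Deformations of a free curve are unobstructed and their evaluation map is smooth. Consequently a general deformation avoids any given subset of codimension~2 and is transverse to any given smooth divisor.

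\begin{lemma}\label{lem:free}
Fix a point $x$ and a smooth curve $Z$ on $X=X_{2g-2}$. Let $R$ be a rational curve of degree at most $3$ through a general point of~$X$. Then $R$ is not a line, $x\notin R$, and the strict transform of $R$ in the blowup of $Z$ has anticanonical degree at least~$2$. In particular, if $R$ is a conic then $R\cap Z=\varnothing$.
\end{lemma}

\begin{proof}
The curve is free on $X$, on the blowup of $x$, and on the blowup of~$Z$. The anticanonical classes are $H$, $H-2E$ and $H-E$, where $E$ is the exceptional divisor.
\end{proof}

Thus no conic in $X$, smooth or not, joins $x$ to a general point.

\subsection{Mukai models}\label{ss:mukai}

For $g=7,9,10$ let $\Sigma=G/P\subset\PP(W)$ be the split form of, respectively,
\[
\OGr_+(5,10)\subset\PP^{15},\qquad \LGr(3,6)\subset\PP^{13},\qquad \text{the adjoint variety of $\mathrm{G}_2$ in }\PP^{13}.
\]
Here $G$ is the adjoint simple group; it is the full automorphism group of $\Sigma$ by~\cite{De}.

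\begin{theorem}[\cite{Mu1}, {\cite[Theorem~1.1]{BKM1}}, {\cite[Theorem~1.1]{BKM2}}]\label{thm:mukai}
Let $X=X_{2g-2}$ over~$\bkk$. If $g\in\{7,9,10\}$, then $X$ embeds in $\Sigma$ as a transverse linear section $\Sigma\cap\langle X\rangle$, uniquely up to~$G$. If $g=12$, then $X$ embeds in $\Gr(3,7)$ as the locus of subspaces isotropic for three skew forms, uniquely up to $\PGL_7$. In all cases $H$ is the hyperplane class.
\end{theorem}

\begin{corollary}\label{cor:descent}
If $X$ is a $\kk$-form of $X_{12}$, $X_{16}$ or $X_{18}$ and $x\in X(\kk)$, then the embedding $X\subset\Sigma$ can be defined over $\kk$, with $x$ going to the base point of~$G/P$.
\end{corollary}

\begin{proof}
Choose such an embedding over $\bkk$. Its Galois conjugates differ from it by elements of $P(\bkk)$, and we claim that these elements are unique. Indeed, an element of $G$ fixing $X$ pointwise fixes $\langle X\rangle$ pointwise. The space $I_2$ of quadratic equations of $\Sigma$ restricts injectively to $\langle X\rangle$, because $\Sigma$ is arithmetically Cohen--Macaulay and has no linear equations. So the element acts trivially on $\PP(I_2)$. But $G$ acts faithfully there, since it is simple and $W$ has at most one invariant quadratic form up to scale.

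We thus get a cocycle, and it suffices to show that $H^1(\kk,P)$ is trivial. We may replace $P$ by its Levi quotient, which is $\GL_5/\mu_2$, $\GL_3/\mu_2$ or $\GL_2$. The Brauer class of a torsor under $\GL_r/\mu_2$ is killed by both 2 and~$r$. So in each case the torsor lifts to a general linear group, and Hilbert's Theorem~90 applies.
\end{proof}

We denote by $\Lambda\subset W^\vee$ the space of linear forms vanishing on~$X$. Its dimension is $7$, $3$, $2$ for $g=7,9,10$. \emph{Transversality} means that no nonzero $\lambda\in\Lambda$ is tangent to $\Sigma$ at a point of~$X$.

\subsection{Projection from a line}

\begin{theorem}[\cite{Is}, {\cite[\S\S3.4, 4.3, 4.4, 12.2]{IP}}]\label{thm:link}
Over $\bkk$, each threefold $X$ of type $V_4$, $X_{16}$ or $X_{18}$ contains a line. Let $\tilde X$ be the blowup of any line $L\subset X$, with exceptional divisor~$S$. Away from finitely many rational curves on each side \textup(the flopping curves, absent for $V_4$\textup), $\tilde X$ is isomorphic to the blowup $\tilde Y$ of a threefold $Y$ along a smooth connected curve $\Gamma$ of genus $h^{1,2}(X)$. If $h$ is the hyperplane class of $Y$ and $E\subset\tilde Y$ is the exceptional divisor, then $S\sim mh-E$, and the data are as follows.
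\[
\begin{array}{c|cccccc}
X&Y&\deg\Gamma&g(\Gamma)&m&h&H\\\hline
V_4&\PP^3&5&2&2&H-S&3h-E\\
X_{16}&\PP^3&7&3&3&H-2S&7h-2E\\
X_{18}&Q^3&7&2&2&H-2S&5h-2E
\end{array}
\]
\end{theorem}

In particular, a form of $V_4$ or $X_{16}$ on which $H$ and a line are defined over $\kk$ is $\kk$-rational, since then the linear system $|h|$ is defined over~$\kk$.

\section{Rationality of threefolds of higher index}

The next statement is classical except for $V_5$, where we repeat the argument of~\cite{KP}; for $V_4$ see~\cite{CTSSD}.

\begin{proposition}\label{prop:index}
Every form of $V_5$ is $\kk$-rational. A form of $\PP^3$ or $Q^3$ with a $\kk$-point is $\kk$-rational. A form of $V_4$ with a $\kk$-point is $\kk$-unirational, and it is $\kk$-rational if it also contains a line defined over~$\kk$.
\end{proposition}

\begin{proof}
For $V_5$ the obstruction to defining $H$ over $\kk$ is the Brauer class of a form of $|H|=\PP^6$. It is killed by~7, and also by~2 because $2H=-K_X$. Hence $X\subset\PP^6_\kk$, and Theorem~\ref{thm:classical}(i) applies to the generic member of a general pencil of hyperplane sections.

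In the other cases $H$ is defined over $\kk$ because there is a $\kk$-point~$x$. So $X$ is $\PP^3_\kk$, a quadric, or an intersection of two quadrics. Projection from $x$ maps the quadric birationally onto $\PP^3$. It maps the intersection of two quadrics birationally onto a cubic in $\PP^4$, so Lemma~\ref{lem:cubic} applies. The last claim was noted after Theorem~\ref{thm:link}.
\end{proof}

\section{Rationality and unirationality}\label{sec:constructions}

\subsection{Fano threefold of genus 12}

\begin{proposition}\label{prop:12}
A form $X$ of $X_{22}$ with a $\kk$-point $x$ is $\kk$-rational.
\end{proposition}

\begin{proof}
Work over $\bkk$, and let $U_y\subset V=\bkk^7$ be the subspace corresponding to $y\in X$. Let $y$ be general. If $\dim(U_x\cap U_y)=2$, then $x$ and $y$ lie on a line in~$X$. If $U_x\cap U_y=\langle v\rangle$, the three forms descend to the 4-space $(U_x+U_y)/v$. They cut the quadric $\Gr(2,4)\subset\PP^5$ by three hyperplanes, so $x$ and $y$ lie on a conic in~$X$. Lemma~\ref{lem:free} excludes both cases. Hence we have a map
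\[
X\dashrightarrow\PP((V/U_x)^\vee)=\PP^3,\qquad y\longmapsto U_x\oplus U_y .
\]
By the uniqueness in Theorem~\ref{thm:mukai} it is given by a Galois-invariant subsystem of $|H|$, so it descends to a map to~$\PP^3_\kk$.

Suppose that a second point has the same image as~$y$. It is the graph of a nonzero map $\varphi\colon U_y\to U_x$. As $U_x$ and $U_y$ are isotropic, isotropy of the graph is a linear condition on~$\varphi$. So the graphs of $t\varphi$ form a rational curve in $X$ through $y$, of degree $r=\operatorname{rank}\varphi$, whose point at infinity is $\ker\varphi\oplus\operatorname{im}\varphi$. For $r=1$ this is a line. For $r=2$ it is a conic meeting one of the finitely many lines through~$x$. For $r=3$ it is a cubic through~$x$. Lemma~\ref{lem:free} excludes all three, so the map is birational.
\end{proof}

\subsection{Fano threefold of genus 7}

Let $V=\kk^5$. Then $W=\kk\oplus\wedge^2V\oplus\wedge^4V$, and $\Sigma$ is the variety of pure spinors, the closure of the set of points $(1,A,A^2/2)$. Its projective dual $\Sigma^\vee$ is the smooth tenfold of pure spinors in $\PP(W^\vee)$, see~\cite{Mu2}. We have
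\begin{equation}\label{eq:dual}
\dim(\Sigma^\vee\cap\PP(\Lambda))=1 .
\end{equation}
Indeed, suppose that the intersection is not transverse at~$\lambda$. Then some $z\in\PP(W)$ annihilates $\Lambda$ and the tangent space to $\Sigma^\vee$ at~$\lambda$. By biduality $z\in\Sigma$ and $\lambda$ is tangent to $\Sigma$ at~$z$. Since $z\in X$, this contradicts transversality.

\begin{proposition}\label{prop:7}
A form $X$ of $X_{12}$ with a $\kk$-point $x$ is $\kk$-rational.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:descent} we may take $x=(1,0,0)$. The elements of $\Lambda$ are pairs $(l,m)\in\wedge^2V^\vee\oplus\wedge^4V^\vee$, and by transversality $l=0$ implies $m=0$. For $f\in\PP(V^\vee)$ put $V_f=\ker f$ and $W_f=\wedge^2V_f\oplus\wedge^4V_f$. Then $\dim W_f=7$, and $\Sigma$ contains a quadric hypersurface of $\PP(\kk\oplus W_f)$, the closure of the locus $A\in\wedge^2V_f$.

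A general $y=(1,A,A^2/2)\in X$ has $A^2\ne0$, since it is not on a line through~$x$. So $A\in\wedge^2V_f$ for a unique $f=f(y)$. The annihilator of $\Lambda$ in $W_f$ is spanned by $(A,A^2/2)$, for otherwise a plane section of the quadric would be a conic in $X$ through $x$ and~$y$. This has three consequences:
\begin{itemize}
\item $f(y)$ determines $y$;
\item the restriction $\Lambda\to\wedge^2V_f^\vee$ is surjective;
\item its one-dimensional kernel annihilates all of $W_f$, because $\dim\Lambda=\dim W_f$.
\end{itemize}

On the open set of those $f\in\PP(V^\vee)$ for which $\Lambda\to\wedge^2V_f^\vee$ is surjective, let $\beta(f)\in\PP(\Lambda)$ be the kernel. The fiber of $\beta$ over a point $(l,m)$ of its image is an open subset of the line $\{f\mid f\wedge l=0\}$. By Lemma~\ref{lem:lines} the closure $B$ of the image is a $\kk$-rational threefold.

It remains to see that $(l,m)=\beta(f(y))$ determines $f(y)$ for general~$y$. By the third property, $f(y)$ satisfies the additional linear equation $f\wedge m=0$. This singles out one point of the line unless it holds on the whole line. In that case $m=l\wedge\eta$ for a 2-form $\eta$, so $(l,m)=l\wedge\exp\eta$ is a pure spinor. This cannot happen for general $y$ by~\eqref{eq:dual}, since the image of $X$ in $B$ has dimension at least~2. Thus $X$ is birational to~$B$.
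\end{proof}

\subsection{Fano threefold of genus 9}

Let $x\in X(\kk)$ and $X\subset\Sigma=\LGr(3,V)$ be as in Corollary~\ref{cor:descent}. We write $U_y\subset V$ for the Lagrangian corresponding to~$y$, and $M^\#$ for the adjugate of a matrix~$M$. Choosing a Lagrangian complement to $U_x$ gives two charts
\[
(1,M,M^\#,\det M)\qquad\text{and}\qquad(\det N,N^\#,N,1),
\]
where $M\in\Sym^2U_x$ and $N\in\Sym^2U_x^\vee$ are symmetric $3\times 3$ matrices. The first chart consists of the Lagrangians transverse to~$U_x$. In the second, $x$ is the point $N=0$, and $U_y\cap U_x=\ker N$.

The tangent space $T=T_xX\subset\Sym^2U_x^\vee$ is a net of conics on $\PP(U_x)$. Each $N\in T$ of rank~1 gives a line $(0,0,tN,1)$ in $X$, and every line through $x$ arises in this way. So $\PP(T)$ has finitely many members of rank~1.

\begin{lemma}\label{lem:dx}
The hyperplane section $D_x=\{y\in X\mid U_y\cap U_x\ne0\}$ is a $\kk$-rational surface, singular at~$x$.
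\end{lemma}

\begin{proof}
Its equation $\det N$ is a linear form tangent to $\Sigma$ at~$x$. By transversality it is nonzero on $X$, so $D_x$ is a geometrically integral surface, singular at~$x$.

A general $v\in\PP(U_x)$ is not in the kernel of any $N\in\PP(T)$. Otherwise, as only finitely many members have rank~1, the general conic of the net would have rank~2 and its singular point would sweep out the plane, contrary to Bertini's theorem.

The Lagrangians containing $v$ form a quadric $Q_v\subset\PP^4$ through $x$, with tangent space $\{N\mid Nv=0\}$. For general $v$ this space meets $T$ in zero, so the three equations of $X$ cut out in $\PP^4$ a line through $x$ that is not tangent to~$Q_v$. Hence $Q_v\cap X$ consists of $x$ and one more point $y(v)\in D_x$. The line joining them is not in $Q_v$, so $U_{y(v)}\cap U_x=\langle v\rangle$. Thus $v\mapsto y(v)$ is a birational map $\PP(U_x)\dashrightarrow D_x$.
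\end{proof}

\begin{proposition}\label{prop:9-uni}
A form $X$ of $X_{16}$ with a $\kk$-point $x$ is $\kk$-unirational.
\end{proposition}

\begin{proof}
Let $K=\kk(D_x)$, and apply Lemma~\ref{lem:dx} over $K$ to the generic point $\eta\in X(K)$ of~$D_x$. The function field of $D_\eta\subset X_K$ is purely transcendental over $K$, hence over~$\kk$. If $D_\eta$ did not dominate $X$, it would coincide with $(D_x)_K$. But the first surface is singular at $\eta$ and the second is smooth there.
\end{proof}

\begin{lemma}\label{lem:trident}
If three distinct lines of $X_\bkk$ pass through $x\in X(\kk)$, then $X$ is $\kk$-rational.
\end{lemma}

\begin{proof}
The lines give pairwise nonproportional squares $\xi_1^2,\xi_2^2,\xi_3^2\in T$, which necessarily span~$T$. The $\xi_i$ are linearly independent, since otherwise $T=\Sym^2\langle\xi_1,\xi_2\rangle$ would contain infinitely many such squares. In the dual basis of $U_x$, which Galois preserves up to order and scaling, $T$ is the space of diagonal matrices. So in the first chart $X$ has equations
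\[
m_{il}m_{jl}-m_{ij}m_{ll}=M^\#_{ij}=a_{ij}(M),\qquad\{i,j,l\}=\{1,2,3\},
\]
where the $a_{ij}$ are affine-linear. This is a linear system in $m_{11},m_{22},m_{33}$ whose determinant is $\pm m_{12}m_{13}m_{23}$ plus terms of lower degree. Hence projection along the Galois-invariant subspace of diagonal matrices is a birational map $X\dashrightarrow\Af^3_\kk$.
\end{proof}

\begin{lemma}\label{lem:twisted}
If a form $X$ of $X_{16}$ contains a smooth twisted cubic $C$ defined over $\kk$, then $X$ is $\kk$-rational.
\end{lemma}

\begin{proof}
Since $C$ has odd degree, $C\cong\PP(A)$ with $A=\kk^2$. Take $x\in C(\kk)$.

We first put $C$ in normal form. The spaces $U_c$, $c\in C$, have no common nonzero vector~$v$, since otherwise $X$ would contain the quadric surface $Q_v\cap\langle C\rangle$. So the tautological bundle on $C$, which has degree $-3$, has no trivial summand and equals $B\otimes\cO(-1)$ with $\dim B=3$. The resulting map $A\otimes B\to V$ is an isomorphism, because a vector orthogonal to its image lies in every~$U_c$. As all the subspaces $a\otimes B$ are Lagrangian, the symplectic form is the product of a skew form on $A$ and a nondegenerate symmetric form on~$B$. We may therefore regard $M$ as a self-adjoint operator on~$B$. Then $C$ is the closure of the set of scalars, and $\PGL(A)$ acts on $\Sigma$ by fractional linear transformations of~$M$.

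Let $\cS$ be the 5-dimensional space of self-adjoint operators modulo scalars. Projection from $\langle C\rangle$ is the map $\rho(M)=[M:M^\#]\in\PP(\cS\oplus\cS)$. Its base scheme on $\Sigma$ is~$C$. Indeed, this is clear in the chart, and the $\PGL(A)$-translates of the hyperplane at infinity have no common point on~$\langle C\rangle$. So on the blowup of $X$ along $C$ the map $\rho$ is a morphism, and it pulls the hyperplane class back to the anticanonical class. Using $(M+t)^\#\equiv M^\#-tM$ modulo scalars, one checks on translations, scalings and inversion that
\begin{equation}\label{eq:mobius}
\rho\big((aM+b)(cM+d)^{-1}\big)=[\,dM-cM^\#:aM^\#-bM\,].
\end{equation}

Next, the divisor $\det(M-t)=0$ in $X\times C$ is geometrically integral, because its fibers over $C$ are the surfaces~$D_c$. So the characteristic polynomial of $M$ is irreducible over $\bkk(X)$, and a general $M\in X$ has distinct eigenvalues. For such $M$ the algebra $\bkk[M]$ has basis $1,M,M^\#$ and defines a line $\beta(M)\subset\PP(\cS)$. The fibers of $\beta\colon\PP(\cS)\dashrightarrow\Gr(2,\cS)$ are open subsets of these lines, so its image is a $\kk$-rational threefold by Lemma~\ref{lem:lines}.

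It remains to show that $\beta$ separates general points $M\ne M'$ of~$X$. If $\bkk[M]=\bkk[M']$, the two operators have the same eigenvectors. So $M'=\gamma M$, where $\gamma\in\GL(A)$ is a non-scalar matrix taking one triple of eigenvalues to the other. The equations of $X$ are linear in the coordinates of~$\rho$, and \eqref{eq:mobius} is linear in $(a,b,c,d)$. Hence $(1+t\gamma)M\in X$ whenever $1+t\gamma$ is invertible. These points trace a rational curve through $M$, of degree at most~3 because $W\subset\wedge^3(A\otimes B)$. By~\eqref{eq:mobius}, $\rho$ maps this curve birationally onto a line. This contradicts Lemma~\ref{lem:free} with $Z=C$.
\end{proof}

\begin{proposition}\label{prop:9-rat}
A form $X$ of $X_{16}$ with $\rF_3(X)(\kk)\ne\varnothing$ is $\kk$-rational.
\end{proposition}

\begin{proof}
Let $C$ be a $\kk$-point of $\rF_3(X)$. If $C_\bkk$ contains a Galois-invariant line, use Theorem~\ref{thm:link}. Otherwise its cycle is an integral cubic or a sum of three lines permuted transitively by Galois. Recall that $X$ contains no plane cubic. So an integral cubic is a twisted cubic, and Lemma~\ref{lem:twisted} applies. The three lines are not pairwise disjoint because $\chi(\cO_C)=1$, so by transitivity any two of them meet. Not being coplanar, they pass through one point, and Lemma~\ref{lem:trident} applies.
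\end{proof}

\subsection{Fano threefold of genus 10}

Let $x\in X(\kk)$ and $X\subset\Sigma$ be as in Corollary~\ref{cor:descent}. Now $W=\fg$ is the split Lie algebra of type $\mathrm{G}_2$, and $\Sigma$ parameterizes long root elements. For $u\in\Sigma$ we have $[u,[u,\fg]]\subset\langle u\rangle$, and the affine tangent space at $u$ is $[u,\fg]$.

\begin{lemma}\label{lem:tangent}
Let $0\ne\lambda\in\Lambda$ and $u\in\Sigma$ satisfy $\lambda(u)=0$ and $\lambda\circ\ad u\in\Lambda$. Then $\lambda$ is tangent to $\Sigma$ at~$u$.
\end{lemma}

\begin{proof}
We must show that $\lambda'=\lambda\circ\ad u$ is zero. It vanishes on $[u,\fg]$, so for $u\in X$ this follows from transversality. If $u\notin X$, then $\lambda$ spans the subspace of $\Lambda$ vanishing at~$u$. So $\lambda'$ is a multiple of $\lambda$, and it is zero because $\ad u$ is nilpotent.
\end{proof}

By this lemma and transversality, for every $u\in X$ the forms $\lambda\circ\ad u$, $\lambda\in\Lambda$, give a pencil of hyperplane sections of~$X$. Its members are integral, so it has no fixed component. The corresponding map $\pi_u\colon X\dashrightarrow\PP(\Lambda)=\PP^1$ sends $y$ to the form vanishing on $[u,y]$. Hence
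\begin{equation}\label{eq:symmetry}
\pi_u(y)=\pi_y(u),
\end{equation}
and one side is defined if and only if the other is.

We recall the standard description of $\Sigma$ relative to $x=[e]$, cf.~\cite{LM}. There is a grading $\fg=\kk f\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\kk e$ by the eigenvalues $-2,\dots,2$ of $h=[e,f]$. The space $\fg_1$ has dimension~4, the curve $R=\Sigma\cap\PP(\fg_1)\cong\PP^1_\kk$ is a twisted cubic, and $\Sigma$ contains the lines joining $x$ to the points of~$R$. The points of $\Sigma$ with nonzero $f$-coordinate form the cell
\[
y(w,z)=\exp(\ad(w+ze))f\equiv\exp(\ad w)f+z(h-w)\pmod{e},\qquad (w,z)\in\fg_1\times\Af^1.
\]
The $f$-coordinate is tangent to $\Sigma$ at $x$, so $X$ meets the cell. For $\lambda\in\Lambda$ we have $\lambda(e)=0$, hence
\begin{equation}\label{eq:g2}
\lambda(y(w,z))=c_\lambda(w)+z\,a_\lambda(w),
\end{equation}
where $c_\lambda(w)=\lambda(\exp(\ad w)f)$ and $a_\lambda(w)=\lambda(h-w)=\lambda([e,y])$. The polynomial $c_\lambda$ has degree at most~3, and at most~2 if $\lambda$ vanishes on~$\fg_1$.

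Suppose that the restriction $\Lambda\to\fg_1^\vee$ is injective. Let $\lambda$ be the generic point of $\PP(\Lambda)$, with residue field~$K$, and let $0\neq\mu\in\Lambda$ be defined over~$\kk$. The generic member $X_\lambda\subset X_K$ of the pencil $\pi_x$ meets the cell, where it is given by $a_\lambda=c_\lambda=c_\mu+za_\mu=0$. The function $a_\mu$ is not identically zero on it. Eliminating~$z$, we see that $X_\lambda$ is birational to a geometrically integral surface $S$ in the affine 3-space $A=\{a_\lambda=0\}\subset\fg_1\otimes K$, whose equation $p$ divides the nonzero polynomial $c_\lambda|_A$.

\begin{lemma}\label{lem:linear}
If $v\in R(\bar K)$ and $\lambda(v)=0$, then $p$ has degree exactly $1$ in the direction~$v$.
\end{lemma}

\begin{proof}
The automorphism $\exp(t\ad v)$ preserves the cell and replaces $w$ by $w+tv$. Since $[v,[v,\fg]]\subset\langle v\rangle\subset\ker\lambda$, for $w\in A$ and $y=y(w,z)$ we get
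\[
c_\lambda(w+tv)=\lambda(\exp(t\ad v)y)=c_\lambda(w)+t\lambda([v,y]).
\]
So the degree is at most~1. If it is~0, then $S$ is invariant under translation by $v$, so $\lambda\circ\ad v$ vanishes on~$X_\lambda$. Its restriction to $X$ is then a multiple of $\lambda\circ\ad e$, that is, $\lambda\circ\ad(v-se)\in\Lambda$ for some $s\in\bar K$. By Lemma~\ref{lem:tangent}, $\lambda$ is tangent to $\Sigma$ at $v-se$. But the generic member of the pencil $\Lambda$ on $\Sigma$ is smooth, along $X$ by transversality and elsewhere by Bertini's theorem.
\end{proof}

\begin{proposition}\label{prop:10-uni}
A form $X$ of $X_{18}$ with a $\kk$-point $x$ is $\kk$-unirational.
\end{proposition}

\begin{proof}
Suppose that some nonzero $\mu\in\Lambda$ vanishes on~$\fg_1$. Then $a_\mu$ is a constant, nonzero by transversality, so on $X$ we have $z=-c_\mu/a_\mu$, a polynomial of degree at most~2. Substituting it in the second equation~\eqref{eq:g2}, we see that $X$ is birational to a hypersurface of degree at most~3 in~$\fg_1$. Now use Lemma~\ref{lem:cubic}.

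Otherwise $\Lambda$ defines a nonconstant map $R\to\PP(\Lambda)$, so $K\subset\kk(R)$ and $\lambda$ vanishes at the generic point $v$ of~$R$. By Lemma~\ref{lem:linear}, projection along $v$ is a birational map from $S_{\kk(R)}$ to a plane. So $\kk(X)=K(S)$ is contained in a purely transcendental extension of~$\kk$.
\end{proof}

\begin{proposition}\label{prop:10-rat}
A form $X$ of $X_{18}$ with $X(\kk)\ne\varnothing$ and $\rF_2(X)(\kk)\ne\varnothing$ is $\kk$-rational.
\end{proposition}

\begin{proof}
There is an integral $\kk$-curve $C\subset X$ of degree at most~2. The linear map $y\mapsto(\lambda\mapsto\lambda\circ\ad y|_X)$ vanishes at no point of $X$, so it defines a finite morphism from $X$ to a projective space. As the pencils $\pi_y$ have no fixed components, the rational map $\pi_y$ determines the image of $y$ under this morphism. Hence $\pi_y\ne\pi_{y'}$ for some points $y,y'$ on the same component of~$C_\bkk$. By Proposition~\ref{prop:10-uni} we can choose $x\in X(\kk)$, lying on no line, at which $\pi_y$ and $\pi_{y'}$ are defined and differ. By~\eqref{eq:symmetry}, $\pi_x$ is nonconstant on~$C$. So the generic point of $C$ is a smooth point of $X_\lambda$ of degree at most~2 over~$K$.

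Since $x$ lies on no line, the pencil $\Lambda$ has no base point on~$R$. In particular $\Lambda\to\fg_1^\vee$ is injective, and $\lambda$ vanishes at three distinct points of~$R$. They form the spectrum of an \'etale cubic $K$-algebra~$K'$. Being linearly independent, they serve as coordinate directions in $A$ and identify it with $\Res_{K'/K}\Af^1$. By Lemma~\ref{lem:linear} the closure of $S$ in $\Res_{K'/K}\PP^1$ has type $(1,1,1)$. It has a point of degree at most~2 by Lang--Nishimura. By Lemma~\ref{lem:trilinear} it is $K$-rational, so $X$ is $\kk$-rational.
\end{proof}

\section{Obstructions to rationality}\label{sec:obstructions}

In this section $X$ is a form of $V_4$, $X_{16}$ or $X_{18}$, and we put $d_0=1$, $3$ or $2$, respectively.

\subsection{The obstruction of Benoist--Wittenberg}

\begin{theorem}[{\cite[Theorems~3.1 and~3.11]{BW2}}]\label{thm:bw}
For a smooth projective geometrically rational threefold $X$, the Galois module $\CH^2(X_\bkk)$ is the group of $\bkk$-points of a smooth $\kk$-group scheme, to which flat families of curves on $X$ define morphisms. Its identity component $J$ is a principally polarized abelian variety, the intermediate Jacobian, and parameterizes the algebraically trivial classes. If $X$ is $\kk$-rational, then:
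\begin{enumerate}
\item $J$ is the polarized Jacobian of a smooth projective, possibly disconnected, $\kk$-curve;
\item for any polarized isomorphism $J\cong\Pic^0(Z)$, with $Z$ a smooth projective geometrically connected curve of genus at least $2$, each geometrically connected component of the group scheme is isomorphic as a torsor to some $\Pic^n(Z)$.
\end{enumerate}
\end{theorem}

Numerical and algebraic equivalence of curves agree on an iterated smooth blowup of~$\PP^3$. So they agree on $X_\bkk$, which receives a birational morphism from such a blowup. Since $X_\bkk$ has Picard rank~1 and contains a line, the components of the group scheme are torsors $J_d$ indexed by the degree $d\in\ZZ$, and $[J_d]=d[J_1]$ in $H^1(\kk,J)$.

Let $\AJ\colon\rF_d(X)\to J_d$ be the Abel--Jacobi map, and let $\rF_d^\circ\subset\rF_d(X)$ be the open subscheme of smooth free rational curves~$C$. It is smooth of pure dimension $-K_X\cdot C$.

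\subsection{Abel--Jacobi maps}

In this subsection we work over $\bkk$, fix a line, and use the notation of Theorem~\ref{thm:link}. Since $S\sim mh-E$ is an exceptional divisor, its image $\bar S\subset Y$ is the only surface containing $\Gamma$ that is cut out by a form of degree at most~$m$.

Choose a smooth projective threefold $\hat X$ with birational morphisms to $\tilde X$ and $\tilde Y$ that are isomorphisms away from the flopping curves. Let $p\colon\hat X\to X$, $q\colon\hat X\to\tilde Y$ and $\pi\colon E\to\Gamma$ be the projections, and put
\[
\delta\colon\CH^2(X)\longrightarrow\Pic(\Gamma),\qquad\delta(C)=\pi_*(E\cdot q_*p^*C).
\]
Suppose that the strict transform $\tilde C$ of a curve $C\ne L$ avoids the flopping curves. The pullback of $C$ to $\tilde X$ is $\tilde C$ plus $S\cdot\tilde C$ fibers of $S\to L$, and all these fibers are rationally equivalent. So, for a fixed class $\delta_0$,
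\begin{equation}\label{eq:delta}
\delta(C)=\pi_*(E\cdot\tilde C)+(S\cdot\tilde C)\,\delta_0 .
\end{equation}

\begin{lemma}\label{lem:exist}
The set $\delta(\rF_2^\circ)$ is infinite, and $\rF_{d_0}^\circ\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $P\in\Gamma$ be general. For $V_4$, a general line through $P$ gives a smooth conic through a general point of~$X$. It is free, and its class is $P+\delta_0$.

For $X_{16}$ and $X_{18}$, the fiber $\pi^{-1}(P)$ avoids the flopping curves, since a rational curve cannot dominate~$\Gamma$. It gives a smooth conic $C_P\subset X$ of class $\delta_0-P$. A component of $\rF_2(X)$ through $C_P$ has dimension at least $-K_X\cdot C_P=2$. If its conics swept out only a surface, they would have positive self-intersection on a resolution of it. The surface would then have degree at most~4 by the Hodge index theorem, contrary to \S\ref{ss:fano}. So they cover $X$, and $C_P$ lies in the closure of~$\rF_2^\circ$. This proves the first claim, and the second for~$X_{18}$.

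For $V_4$ and $X_{16}$, a general point of $\PP^3$ lies on a secant line of~$\Gamma$. Its strict transform $\ell\subset\tilde Y$ is free, so $4-E\cdot\ell\ge2$ and $E\cdot\ell=2$. A general deformation of $\ell$ avoids the flopping curves and gives a rational curve of degree $H\cdot\ell=d_0$ through a general point of~$X$. This curve is free, and it is smooth because it is not a plane cubic.
\end{proof}

\begin{lemma}\label{lem:jac}
The map $\delta\colon J\to\Pic^0(\Gamma)$ is an isomorphism of principally polarized abelian varieties.
\end{lemma}

\begin{proof}
This is the Clemens--Griffiths argument \cite[\S3]{CG}, \cite[\S2]{BW1}. The maps $p^*$ and $q^*$ identify the intermediate Jacobians of $X$ and $\tilde Y$ with polarized direct factors of that of $\hat X$, and $q_*$ is the projection onto the second one. The map $\pi_*(E\cdot-)$ identifies the second one with the indecomposable factor $\Pic^0(\Gamma)$. The decomposition into indecomposable factors is unique, so $\delta|_J$ is either zero or a projection onto a direct factor. It is nonzero by Lemma~\ref{lem:exist}, and $\dim J=g(\Gamma)$.
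\end{proof}

\begin{lemma}\label{lem:secant}
Let $d\in\{2,d_0\}$. For $C$ in a dense open subset of $\rF_d^\circ$, the image $\bar C\subset Y$ is a rational normal curve of degree~$d$, it does not lie in $\bar S$, and it contains a reduced divisor $D\subset\Gamma$ of degree $md$ and class $\delta(C)$.
\end{lemma}

\begin{proof}
A general member $C$ of any component avoids $L$ and the flopping curves, and is transverse to~$E$. Then $S\cdot\tilde C=0$, so $h\cdot\tilde C=d$ and $\tilde C$ meets $E$ in $md$ distinct points. In view of~\eqref{eq:delta}, it only remains to exclude that $\bar C$ is a singular plane cubic, in the case of~$X_{16}$. But then the nine points would give at least eight coplanar points of $\Gamma$, which has degree~7 and is not planar.
\end{proof}

\begin{proposition}\label{prop:conics}
For $V_4$ and $X_{16}$, the closure of $\delta(\rF_2^\circ)$ is the curve $\{h-P\mid P\in\Gamma\}$.
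\end{proposition}

\begin{proof}
We have $\deg\Gamma=2m+1$, so the plane of $\bar C$ cuts on $\Gamma$ the divisor $D+P$ for a point~$P$. Thus $\delta(\rF_2^\circ)$ lies in this curve, and it is infinite by Lemma~\ref{lem:exist}.
\end{proof}

\begin{proposition}\label{prop:birational}
The scheme $\rF_{d_0}^\circ$ is irreducible, and $\AJ\colon\rF_{d_0}^\circ\to J_{d_0}$ is birational.
\end{proposition}

\begin{proof}
The source is nonempty of pure dimension $g(\Gamma)=\dim J_{d_0}$. So it suffices to show that $\delta$ is injective on a dense open subset. We use the subset of Lemma~\ref{lem:secant}.

\emph{The case $V_4$.} The line $\bar C$ is spanned by $D$, which has degree~2. The class of $D$ determines $D$ unless it is canonical, and this excludes at most a one-dimensional family of lines.

\emph{The case $X_{18}$.} The conic $\bar C$ is cut on $Q^3$ by the plane spanned by the four points of~$D$. Suppose that another conic gives a divisor $D'\sim D$ with $D'\ne D$. Let $s,s'$ be sections of $\cO_\Gamma(D)$ with divisors $D,D'$, and let $t_1,t_2$ be a basis of $H^0(\Gamma,h-D)$; this space has dimension~2 because $\deg(h-D)=3$. The linear forms vanishing on $\bar C$ restrict to a 2-dimensional subspace of $s\cdot H^0(\Gamma,h-D)$, hence to all of it. The same holds for~$s'$. So $st_i$ and $s't_i$ are restrictions of linear forms $l_i$ and $l_i'$ on $\PP^4$, and the quadratic form
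\[
l_1l_2'-l_2l_1'
\]
vanishes on $\Gamma$ and on~$\bar C$. It is nonzero, because $l_1$ is proportional to neither $l_2$ nor~$l_1'$. It has rank at most~4, so it is not the equation of~$Q^3$. Hence it cuts out $\bar S$, which contradicts $\bar C\not\subset\bar S$.

\emph{The case $X_{16}$.} Put $N=\cO_\Gamma(2h-D)$. It has degree~5, so $h^0(N)=3$. Let $I$ be the homogeneous ideal of the twisted cubic $\bar C$, and $V$ the space of linear forms on~$\PP^3$. Restriction to $\Gamma$ and division by the equation of $D$ give maps
\[
I_2\longrightarrow H^0(N),\qquad I_3\longrightarrow H^0(N(h)).
\]
Both are injective, since $\bar S$ is the only surface of degree at most~3 containing $\Gamma$ and it does not contain~$\bar C$. As $\dim I_2=3$, the first is bijective. Hence the space $\ker(V\otimes I_2\to I_3)$ of linear syzygies of $\bar C$ is identified with
\[
\ker\big(V\otimes H^0(N)\longrightarrow H^0(N(h))\big),
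\]
which depends only on~$N$. The linear syzygies of a twisted cubic form a $2\times3$ matrix of linear forms whose minors define the curve. So $N$ determines~$\bar C$.
\end{proof}

\subsection{Rationality criteria for Fano threefolds}

We return to the field~$\kk$.

\begin{corollary}\label{cor:necessary}
If $X$ is $\kk$-rational, then $\rF_{d_0}(X)(\kk)\ne\varnothing$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:birational} gives a rational map $J_{d_0}\dashrightarrow\rF_{d_0}(X)$ over~$\kk$. By Lang--Nishimura it is enough to show that $[J_{d_0}]=0$.

For $X_{18}$, Theorem~\ref{thm:bw}(i) gives $J\cong\Pic^0(Z)$. By Lemma~\ref{lem:jac} the curve $Z_\bkk$ has exactly one component of positive genus, so we may take $Z$ geometrically connected of genus~2. Its canonical class shows that $2[\Pic^1(Z)]=0$. By Theorem~\ref{thm:bw}(ii) we get $[J_2]=2[J_1]=0$.

For $V_4$ and $X_{16}$, let $Z\subset J_2$ be the reduced closure of $\AJ(\rF_2^\circ)$, which is defined over~$\kk$. By Lemma~\ref{lem:jac} and Proposition~\ref{prop:conics} it is a form of~$\Gamma$. Its inclusion extends to a map $\Pic^1(Z)\to J_2$, equivariant for a homomorphism $\Pic^0(Z)\to J$. Over $\bkk$ this homomorphism is $-\delta^{-1}$, so it is a polarized isomorphism, and $\tau=[\Pic^1(Z)]$ equals $[J_2]$. By Theorem~\ref{thm:bw}(ii) we have $[J_1]=n\tau$ for some $n$, whence $(2n-1)\tau=0$. But $\tau$ is also killed by $2g(Z)-2\in\{2,4\}$. Therefore $\tau=0$, and all the torsors $J_d$ are trivial.
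\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $\kk$-unirational variety has a $\kk$-point, and the other conditions are necessary by Corollary~\ref{cor:necessary}. Sufficiency is Proposition~\ref{prop:index} for $\PP^3$, $Q^3$, $V_4$ and $V_5$, Proposition~\ref{prop:7} for $X_{12}$, Propositions~\ref{prop:9-uni} and~\ref{prop:9-rat} for $X_{16}$, Propositions~\ref{prop:10-uni} and~\ref{prop:10-rat} for $X_{18}$, and Proposition~\ref{prop:12} for~$X_{22}$.
\end{proof}

\end{document}
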